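\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}

\begin{document}
\title[A loop equation and the law of iterated logarithm in LPP]{Lower Deviations from a Loop Equation and the Law of Iterated Logarithm in Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_n$ be the last passage time across an $n\times n$ square of independent exponential weights. Basu, Ganguly, Hegde and Krishnapur proved that $\liminf_{n\to\infty}\frac{T_n-4n}{n^{1/3}(\log\log n)^{1/3}}$ is almost surely a finite negative constant, and Baslingker, Basu, Bhattacharjee and Krishnapur later showed that the constant is $-192^{1/3}$. We give a short proof of both facts. Sharp upper and lower bounds on the lower tail of $T_n$ come from a single integration by parts in the Laguerre density. Distant scales are decoupled by computing the mean of the defect in the superadditive inequality. The proof uses no tridiagonal models, point-to-line passage times, geodesic estimates or Tracy--Widom asymptotics.
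\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Exponential last passage percolation (LPP) is one of the exactly solvable growth models in the Kardar--Parisi--Zhang class. Its one-point distributions are given by random matrix formulas. Almost sure statements about the whole sequence of passage times need more, since different scales have to be compared. Throughout, $\{\xi_v\}_{v\in\Z^2}$ are independent exponential random variables of mean one.

\begin{definition}
For integers $0\le m<n$, let $T_{(m,n]}$ be the maximum of $\sum_{v\in\gamma}\xi_v$ over up/right paths $\gamma$ from $(m+1,m+1)$ to $(n,n)$, both endpoints included, and let $T_{(m,m]}=0$. We write $T_n=T_{(0,n]}$ and $Z_n=n^{-1/3}(T_n-4n)$.
\end{definition}

We take two classical facts about the model as given. The first is Rost's law of large numbers \cite{Rost},
\begin{equation}\label{e:rost}
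T_n/n\to4\quad\text{almost surely.}
\end{equation}
The second is Johansson's identity \cite[Proposition 1.4]{Jo00}:
\begin{equation}\label{e:joh}
\P(T_n\le t)=\int_{[0,t]^n}\rho(\lambda)\,d\lambda,\qquad
\rho(\lambda)=c_n\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{i=1}^ne^{-\lambda_i},
\end{equation}
where $c_n$ makes $\rho$ a probability density on $[0,\infty)^n$. This is the eigenvalue density of the Laguerre Unitary Ensemble (LUE).

Ledoux \cite{Led} proved that $\liminf Z_n/(\log\log n)^{1/3}>-\infty$ almost surely, and conjectured that the limit is negative and equal to $-192^{1/3}$ in our normalization. The main theorem of Basu, Ganguly, Hegde and Krishnapur \cite[Theorem 1]{BGHK} is that it equals $-C_4$ almost surely for some constant $C_4>0$. The conjectured value was confirmed by Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK}. Our purpose is to give a short proof of the theorem of \cite{BGHK}. The value of the constant comes with it.

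\begin{maintheorem}\label{t:main}
Almost surely,
\[
\liminf_{n\to\infty}\frac{Z_n}{(\log\log n)^{1/3}}=-192^{1/3}.
\]
\end{maintheorem}

There are two difficulties. The first is dependence. Superadditivity bounds $T_n$ from below by a sum of independent pieces, whereas to make $T_n$ small one wants a bound from above. We observe that the defect in the superadditive inequality is nonnegative, so it is controlled by its mean, and this mean involves only one-point distributions. By the pigeonhole principle it is small along a suitable sparse sequence (Lemma \ref{l:decouple}).

The second difficulty is to bound the lower tail of $T_n$ from below. We prove the following two-sided estimate.

\begin{maintheorem}\label{t:tail}
There is an absolute constant $c>0$ such that for every $n\ge1$,
\begin{align}
\P(Z_n\le-x)&\le e^{-x^3/192}&&\text{for }x\ge0,\label{e:upper}\\
\P(Z_n\le-x)&\ge c\,x^{-7}\,e^{-x^3/192-x^4n^{-2/3}}&&\text{for }1\le x\le2n^{2/3}.\label{e:lower}
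\end{align}
\end{maintheorem}

Both bounds come from one identity, obtained by integrating by parts in \eqref{e:joh}. It expresses the logarithmic derivative of $\P(T_n\le t)$ as an explicit quadratic plus the expectation of a square. Dropping the square gives \eqref{e:upper}. To get \eqref{e:lower} we bound the square, using a variance that turns out to be the squared norm of a rank one operator. Apart from \eqref{e:rost} and \eqref{e:joh}, the only outside result needed for Theorems \ref{t:main} and \ref{t:tail} is the standard variance formula \eqref{e:varformula} for orthogonal polynomial ensembles.

\subsection{Earlier proofs, $\beta$-ensembles and related results}
The earlier proofs go through the following generalization of the LUE, which is the case $\beta=2$, $m=n$.

\begin{definition}
For $\beta>0$ and integers $m\ge n\ge1$, let $\Lambda^\beta_{m,n}$ be the largest coordinate of a random point of $(0,\infty)^n$ with density proportional to
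$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\lambda_i^{\beta(m-n+1)/2-1}e^{-\beta\lambda_i/2}$.
\end{definition}

In \cite{BGHK}, dependence is handled by dominating $T_n$ with point-to-line passage times, whose law is identified with a $\beta=1$ ensemble through results on non-intersecting Brownian motions. The lower tail of that ensemble is then bounded from below by an analysis of random quadratic forms in the matrix model of Dumitriu and Edelman \cite{DE}. Finiteness of the limit is quoted from \cite{Led}, which rests on the estimates of Ledoux and Rider \cite{LR}, and a zero-one law shows that the limit is deterministic. In \cite{BBBK}, sharp tails for general $\beta$ are obtained from the tridiagonal models, for $x$ up to a small power of $n$, and are combined with estimates on the geometry of geodesics. For geometric weights, an expansion with the same error terms as in Theorem \ref{t:tail} was proved by Riemann--Hilbert methods in \cite{BDMMZ}.

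Several of our tools are borrowed. Integration by parts in an eigenvalue density is the method of loop equations \cite{Jo98}. The version with a hard wall is well known \cite[Exercise 4.3]{EKR}, and Borot, Eynard, Majumdar and Nadal \cite{BEMN} used it to compute left tail expansions. Resolvent statistics of orthogonal polynomial ensembles were studied by operator methods by Breuer and Duits \cite{BD}, and our rank one property is a form of the Christoffel--Darboux identity. Approximating a growth process by independent variables along a sparse sequence is a familiar step; see \cite{DG} for the KPZ equation. The subsequence in Proposition \ref{p:notlower} is Ledoux's \cite{Led}, and Lemma \ref{l:max} is the classical bisection argument \cite{Mor}. What we have not found in the literature is the use of the hard wall equation to get two-sided bounds at finite $n$ (Proposition \ref{p:diff}), and the first moment decoupling of Lemma \ref{l:decouple}.

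The tail estimate that drives the proof in \cite{BGHK} is the second main result of that paper. We do not need it, but it too has a short proof once the right tail bound of \cite{LR} is granted.

\begin{theorem}[{\cite[Theorem 2]{BGHK}}]\label{t:beta}
There is an absolute constant $C$ such that for all $\beta\ge1$, $m\ge n\ge1$ and $0<\eps\le\frac12$,
\[
\P\big(\Lambda^\beta_{m,n}\le(\sqrt m+\sqrt n)^2(1-\eps)\big)\ge\exp\Big(-C\beta\big(1+\min\{\eps^2mn,\ \eps^3m^{3/2}n^{1/2}\}\big)\Big).
\]
\end{theorem}

The two regimes stated in \cite{BGHK} are the two terms of the minimum. When $\eps\ge\sqrt{n/m}$ we have $\eps^2mn\ge1$, so the additive $1$ can then be absorbed into $C$.

\subsection{Organization of the article}
Section \ref{s:lil} deduces Theorem \ref{t:main} from Theorem \ref{t:tail}, which is proved in Sections \ref{s:loop} and \ref{s:lb}. Section \ref{s:beta} proves Theorem \ref{t:beta} and is independent of everything else.

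\section{The law of iterated logarithm: Proof of Theorem \ref{t:main}}\label{s:lil}

We work with the deficits
\[
W_{m,n}=4(n-m)-T_{(m,n]},\qquad W_n=W_{0,n}=-n^{1/3}Z_n.
\]
The process $(W_{m,m+k})_{k\ge0}$ has the law of $(W_k)_{k\ge0}$, and the variables $W_{m,n}$ attached to disjoint intervals $(m,n]$ are independent. Paths can be concatenated and the weights are nonnegative, so
\begin{equation}\label{e:sub}
W_n\le W_m+W_{m,n}\qquad(0\le m\le n).
\end{equation}
With $\phi(n)=(n\log\log n)^{1/3}$, Theorem \ref{t:main} says that $\limsup W_n/\phi(n)=192^{1/3}$ almost surely. The two inequalities are Propositions \ref{p:low} and \ref{p:notlower}. We begin with a moment bound, whose proof uses \eqref{e:upper} but not \eqref{e:lower}.

\begin{lemma}\label{l:mom}
There are constants $A$ and $A_p$, $p\ge1$, such that for all $n\ge1$,
\[
\|(W_n)_+\|_p\le A_pn^{1/3},\qquad \E W_n\ge0,\qquad \E|W_n|\le An^{1/3}.
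\]
\end{lemma}

\begin{proof}
The first bound follows by integrating \eqref{e:upper}. By \eqref{e:sub}, $W_{kn}$ is at most a sum of $k$ independent copies of $W_n$. Divide by $k$ and let $k\to\infty$. Then \eqref{e:rost} and the strong law of large numbers give $0\le\E W_n$. Consequently $\E|W_n|\le2\E(W_n)_+\le2A_1n^{1/3}$.
\end{proof}

The next lemma replaces $W_n$, along a sparse sequence, by independent random variables.

\begin{lemma}\label{l:decouple}
There are deterministic integers $1=n_1<n_2<\cdots$ with $j^4\le n_j/n_{j-1}\le2j^4$ such that
\[
n_j^{-1/3}\big(W_{n_j}-W_{n_{j-1},n_j}\big)\to0\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Let $\mu(n)=\E W_n$, so that $0\le\mu(n)\le An^{1/3}$. Suppose $m=n_{j-1}$ has been chosen, and put $L=j^4$. Then
\[
\sum_{\ell=L+1}^{2L}\big(\mu(\ell m-m)-\mu(\ell m)\big)=\mu(Lm)-\mu(2Lm)\le A(Lm)^{1/3}\le L\cdot Am^{1/3}.
\]
So one of the $L$ summands is at most $Am^{1/3}$. Fix such an $\ell$, and set $n=n_j=\ell m$. The defect $D=W_m+W_{m,n}-W_n$ is nonnegative by \eqref{e:sub}, and therefore
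\[
\E|D|=\E D=\mu(m)+\mu(n-m)-\mu(n)\le2Am^{1/3}.
\]
Since $W_n-W_{m,n}=W_m-D$, we get $\E|W_n-W_{m,n}|\le3Am^{1/3}\le3Aj^{-4/3}n^{1/3}$. Thus the series $\sum_jn_j^{-1/3}|W_{n_j}-W_{n_{j-1},n_j}|$ has finite mean, and its terms tend to zero almost surely.
\end{proof}

\begin{proposition}\label{p:low}
Almost surely, $\limsup W_n/\phi(n)\ge192^{1/3}$.
\end{proposition}

\begin{proof}
Take $n_j$ from Lemma \ref{l:decouple} and let $N_j=n_j-n_{j-1}$. Then $N_j\sim n_j$. Also $(j!)^4\le n_j\le2^j(j!)^4$, so $\log\log n_j\sim\log j$. Fix $\theta\in(0,1)$ and put $x_j=(192\,\theta\log j)^{1/3}$. The events $\{W_{n_{j-1},n_j}\ge x_jN_j^{1/3}\}$ are independent, and by \eqref{e:lower} their probabilities are
\[
\P(Z_{N_j}\le-x_j)\ge j^{-\theta-o(1)}.
\]
These are not summable, so almost surely infinitely many of the events occur. Since $x_jN_j^{1/3}\sim(192\,\theta)^{1/3}\phi(n_j)$, Lemma \ref{l:decouple} gives $\limsup W_{n_j}/\phi(n_j)\ge(192\,\theta)^{1/3}$ almost surely. Let $\theta\uparrow1$.
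\end{proof}

The opposite inequality needs a bound on the maxima $R_M=\max_{0\le k\le M}W_k$. Note that $R_M\ge W_0=0$.

\begin{lemma}\label{l:max}
For every $p>3$ there is a constant $B_p$ such that $\|R_M\|_p\le B_pM^{1/3}$ for all $M\ge0$.
\end{lemma}

\begin{proof}
By \eqref{e:sub}, $R_{2M}\le(W_M)_++\max\{R_M,R_M'\}$, where $R_M'=\max_{M\le k\le2M}W_{M,k}$ has the law of $R_M$. Hence $\|R_{2M}\|_p\le A_pM^{1/3}+2^{1/p}\|R_M\|_p$. So $u_r=2^{-r/3}\|R_{2^r}\|_p$ satisfies $u_0\le4$ and $u_{r+1}\le A_p+2^{1/p-1/3}u_r$. As $p>3$, the sequence $u_r$ is bounded. The general case follows because $R_M$ increases with $M$.
\end{proof}

\begin{proposition}\label{p:notlower}
Almost surely, $\limsup W_n/\phi(n)\le192^{1/3}$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ and let $m_k=\lfloor\exp(k^\eta)\rfloor$. Then $\log\log m_k\sim\eta\log k$ and $m_{k+1}-m_k=O(k^{\eta-1}m_k)$. By \eqref{e:upper}, and by Lemma \ref{l:max} with Markov's inequality,
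\[
\P\Big(W_{m_k}\ge(192\,\eta^{-1}m_k\log k)^{1/3}\Big)\le k^{-1/\eta},\qquad
\P\Big(\max_{m_k\le n\le m_{k+1}}W_{m_k,n}\ge m_k^{1/3}\Big)=O\big(k^{-(1-\eta)p/3}\big).
\]
Both bounds are summable if we take $p>3/(1-\eta)$. By the Borel--Cantelli lemma and \eqref{e:sub}, almost surely for all large $k$ and all $m_k\le n\le m_{k+1}$,
\[
W_n\le(192\,\eta^{-1}m_k\log k)^{1/3}+m_k^{1/3}\le\big((192\,\eta^{-2})^{1/3}+o(1)\big)\phi(n).
\]
Letting $\eta\uparrow1$ completes the proof of the proposition, and of Theorem \ref{t:main}.
\end{proof}

\subsection{Scope and possible extensions}
This section used only the law of large numbers, the properties of $W_{m,n}$ listed at its start, and the one-point bounds of Theorem \ref{t:tail}. It can therefore be repeated in other superadditive models for which such bounds are known. Geometric LPP, with the estimates of \cite{BDMMZ}, is a natural candidate, which we do not pursue. We also do not treat the $\limsup$ of $Z_n$, or the point-to-line and half-space laws of \cite{BBBK}.

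\section{Lower deviations in Laguerre ensembles: Proofs of Theorems \ref{t:tail} and \ref{t:beta}}

Fix $n\ge1$ and let $F(t)=\P(T_n\le t)$. By \eqref{e:joh}, $F$ is smooth and positive on $(0,\infty)$. For $t>0$, let $\E_t$ and $\Var_t$ refer to the probability density $\rho/F(t)$ on $[0,t]^n$, that is, to the LUE with a hard wall at $t$. For real $z>t$, put
\[
G(z)=\sum_{i=1}^n\frac1{z-\lambda_i}.
\]

\subsection{The loop equation and the upper bound}\label{s:loop}

\begin{lemma}\label{l:loop}
For all $z>t>0$,
\begin{equation}\label{e:loop}
\frac1{z-t}\cdot\frac{tF'(t)}{F(t)}=n-\frac z4+z\,\E_t\Big[\big(G(z)-\tfrac12\big)^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x)=\frac x{z-x}=\frac z{z-x}-1$. We integrate the divergence of the smooth vector field $(f(\lambda_i)\rho(\lambda))_{i\le n}$ over $[0,t]^n$. The faces $\{\lambda_i=0\}$ contribute nothing, because $f(0)=0$. The integrals of $\rho$ over the $n$ faces $\{\lambda_i=t\}$ add up to $F'(t)$. Hence the integral equals $f(t)F'(t)$.

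On the other hand, where the $\lambda_i$ are distinct we have $\partial_i\log\rho=\sum_{j\ne i}\frac2{\lambda_i-\lambda_j}-1$, and so
\[
\frac1\rho\sum_i\partial_i\big(f(\lambda_i)\rho\big)=\sum_if'(\lambda_i)+\sum_{i\ne j}\frac{f(\lambda_i)-f(\lambda_j)}{\lambda_i-\lambda_j}-\sum_if(\lambda_i),
\]
where the middle sum is over ordered pairs. Since $\frac{f(x)-f(y)}{x-y}=\frac z{(z-x)(z-y)}$ and $f'(x)=\frac z{(z-x)^2}$, the right side is $zG(z)^2-zG(z)+n$. Complete the square, integrate against $\rho$, and divide by $F(t)$.
\end{proof}

\begin{proof}[Proof of \eqref{e:upper}]
Let $0<t<4n$. Drop the expectation in \eqref{e:loop} and take $z=(4n+t)/2$. This gives
\begin{equation}\label{e:difflow}
\frac{tF'(t)}{F(t)}\ge\frac{(4n-t)^2}{16},
\end{equation}
and in particular $(\log F)'(t)\ge(4n-t)^2/(64n)$. For $0\le x<4n^{2/3}$, integrating from $4n-xn^{1/3}$ to $4n$ yields $F(4n-xn^{1/3})\le e^{-x^3/192}F(4n)$. For $x\ge4n^{2/3}$ the probability in \eqref{e:upper} is zero.
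\end{proof}

\subsection{A variance estimate and the lower bound}\label{s:lb}
To show that little was lost in \eqref{e:difflow}, we first bound the fluctuations of $G(z)$.

\begin{lemma}\label{l:var}
For all $z>t>0$, $\Var_tG(z)\le(z-t)^{-2}$.
\end{lemma}

\begin{proof}
Let $\nu$ be the measure $e^{-x}dx$ on $[0,t]$. Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto the polynomials of degree less than $n$. Under $\E_t$ the $\lambda_i$ form the orthogonal polynomial ensemble of $\nu$, which is determinantal with kernel $\Pi$. So for a bounded real function $g$, regarded also as a multiplication operator, we have the standard formula (see, e.g., \cite[Section 2.2]{BD})
\begin{equation}\label{e:varformula}
\Var_t\sum_ig(\lambda_i)=\operatorname{tr}(g^2\Pi)-\operatorname{tr}(g\Pi g\Pi)=\|(1-\Pi)g\Pi\|_{\mathrm{HS}}^2.
\end{equation}
Take $g(x)=1/(z-x)$. If $q$ is a polynomial of degree less than $n$, then so is $gq-q(z)g=\frac{q(x)-q(z)}{z-x}$. Hence $(1-\Pi)(gq)=q(z)(1-\Pi)g$, and the operator $(1-\Pi)g\Pi$ has rank at most one. Its Hilbert--Schmidt norm therefore equals its operator norm, which is at most $\sup_{[0,t]}g=1/(z-t)$.
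\end{proof}

The next bound, with $a=n-t/4$, matches \eqref{e:difflow} up to its last term.

\begin{proposition}\label{p:diff}
If $t>0$, $a>0$ and $a\ge n-t/4$, then
\[
\frac{tF'(t)}{F(t)}\le a^2+\frac{4(t+a)}{3a}.
\]
\end{proposition}

\begin{proof}
Write $s=tF'(t)/F(t)$, $v(z)=\E_tG(z)-\frac12$ and $V(z)=\Var_tG(z)$. Then \eqref{e:loop} reads
\begin{equation}\label{e:loop2}
\frac s{z-t}=n-\frac z4+zv(z)^2+zV(z)\qquad(z>t).
\end{equation}
The function $v$ is continuous and decreasing on $(t,\infty)$, and tends to $-\frac12$ at infinity.

\smallskip
\noindent\textbf{Case 1:} $v(t+a)\ge0$. Then $v(t+y)=0$ for some $y\ge a$. By \eqref{e:loop2} at $z=t+y$ and Lemma \ref{l:var},
\[
s\le y\Big(a-\frac y4\Big)+\frac{t+y}y\le a^2+\frac{t+a}a.
\]

\noindent\textbf{Case 2:} $v(t+a)<0$. Let $z_1=t+a$ and $z_2=t+4a$. Then $v(z_2)\le v(z_1)<0$, so $z_1v(z_1)^2\le z_2v(z_2)^2$. Subtracting \eqref{e:loop2} at $z_2$ from \eqref{e:loop2} at $z_1$, and using $V(z_2)\ge0$ and Lemma \ref{l:var},
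\[
\frac{3s}{4a}\le\frac{3a}4+z_1V(z_1)\le\frac{3a}4+\frac{t+a}{a^2}.
\]
Multiplying by $4a/3$ gives the claim.
\end{proof}

\begin{proof}[Proof of \eqref{e:lower}]
For real $u\le2n^{2/3}$, put $t=4n-un^{1/3}\ge2n$ and $w=\max\{u,1\}\le2n^{2/3}$. Proposition \ref{p:diff} with $a=wn^{1/3}/4$ gives
\[
-\frac d{du}\log\P(Z_n\le-u)=n^{1/3}\frac{F'(t)}{F(t)}
\le\frac{nw^2}{16t}+\frac{16}{3w}+\frac{4n^{1/3}}{3t}
\le\frac{w^2}{64}+\frac{w^3}{128\,n^{2/3}}+\frac7w.
\]
In the last step we used $4n/t\le1+w/(2n^{2/3})$ and $n^{1/3}/t\le1/w$. For $u\le1$ the right side is at most $8$. Integrating over $-2A\le u\le x$, with $A$ as in Lemma \ref{l:mom}, we obtain
\[
\P(Z_n\le-x)\ge\P(Z_n\le2A)\,e^{-8(2A+1)}\,x^{-7}\,e^{-x^3/192-x^4n^{-2/3}}.
\]
Finally, $\P(Z_n\le2A)\ge\frac12$ by Lemma \ref{l:mom} and Markov's inequality.
\end{proof}

This completes the proofs of Theorems \ref{t:tail} and \ref{t:main}.

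\subsection{The lower bound for general $\beta$}\label{s:beta}
We close with Theorem \ref{t:beta}. As in \cite{BGHK}, we shrink the first entries of the matrix model and pay for the change of measure. In place of the analysis of quadratic forms we cut the matrix into two overlapping blocks, by the IMS localization formula \cite[Section 3.1]{CFKS}. Both blocks are then controlled by the known \emph{right} tail.

By \cite{DE}, $\Lambda^\beta_{m,n}$ has the law of $\|B\|^2$. Here $B$ is the $n\times n$ bidiagonal matrix with independent positive entries $B_{k,k}=X_k$ and $B_{k+1,k}=Y_k$, where $\beta X_k^2\sim\chi^2_{\beta(m+1-k)}$ and $\beta Y_k^2\sim\chi^2_{\beta(n-k)}$. Put $\sigma=\sqrt m+\sqrt n$. By \cite[Theorem 2]{LR}, there is an absolute constant $C_1$ such that
\[
\P\big(\|B\|^2\ge\sigma^2(1+\delta)\big)\le C_1\exp\big(-\beta\min\{\delta\sqrt{mn},\ \delta^{3/2}m^{3/4}n^{1/4}\}/C_1\big)\qquad(\beta\ge1,\ 0<\delta\le1).
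\]
Take $\delta=H_0m^{-1/2}n^{-1/6}$ with $H_0$ a large constant if $m\ge H_0^2$, and use $\E\|B\|^2\le\E\operatorname{tr}BB^T=mn$ if $m<H_0^2$. This gives an absolute constant $H$ such that
\begin{equation}\label{e:tight}
\P\big(\|B\|>\sigma+Hn^{-1/6}\big)\le\tfrac18\qquad\text{for all }m\ge n\ge1,\ \beta\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:beta}]
Set
\[
h=n^{-1/6}+\eps\sqrt m,\qquad K=\big\lceil(4H+12)h\sqrt n\,\big\rceil,\qquad\delta=2(H+6)h/\sqrt m.
\]
Let $\tilde B$ be obtained from $B$ by multiplying $X_k$ and $Y_k$ by $e^{-\delta}$ for all $k\le2K$. We claim that
\begin{equation}\label{e:claim}
\P\big(\|\tilde B\|\le(1-\eps)\sigma\big)\ge\tfrac12.
\end{equation}
If $2K>n$, then $\tilde B=e^{-\delta}B$, and \eqref{e:claim} follows from \eqref{e:tight} because $\delta\ge Hn^{-1/6}/\sigma+2\eps$.

Suppose $2K\le n$, which forces $h\le\sigma/24$. Let $\theta_k$ equal $0$ for $k\le K$ and $\pi/2$ for $k\ge2K$, and be linear in between. Put $\Phi=\diag(\cos\theta_k)$ and $\Psi=\diag(\sin\theta_k)$. The matrix $\tilde B-\Phi\tilde B\Phi-\Psi\tilde B\Psi$ has only the subdiagonal entries $(1-\cos(\theta_{k+1}-\theta_k))\tilde B_{k+1,k}$. Since $\Phi^2+\Psi^2=I$, the Cauchy--Schwarz inequality bounds $\|\Phi\tilde B\Phi+\Psi\tilde B\Psi\|$ by the larger of the norms of the principal blocks of $\tilde B$ indexed by $[1,2K]$ and by $(K,n]$. As all entries are nonnegative,
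\begin{equation}\label{e:ims}
\|\tilde B\|\le\max\big\{e^{-\delta}\|B\|,\ \|B'\|\big\}+\frac{\pi^2}{8K^2}\max_kY_k,
\end{equation}
where $B'$ is the block of $B$ indexed by $(K,n]$. Now $B'$ is the same model with parameters $(m-K,n-K)$. Also $Y_k^2$ has mean at most $n$ and variance at most $2n$, so $\P(\max_kY_k>3\sqrt n)\le\frac1{32}$ by Chebyshev's inequality. Applying \eqref{e:tight} to $B$ and to $B'$, we find that with probability at least $\frac12$,
\[
e^{-\delta}\|B\|\le e^{-\delta}(\sigma+Hh)\le\sigma-6h,\qquad
\|B'\|\le\sigma-\frac K{2\sqrt n}+2Hh\le\sigma-6h,\qquad
\max_kY_k\le3\sqrt n.
\]
On this event the last term of \eqref{e:ims} is at most $4h$, because $K\ge n^{1/3}$. So $\|\tilde B\|\le\sigma-2h\le(1-\eps)\sigma$, which proves \eqref{e:claim}.

It remains to change the measure. Multiply a Gamma variable of shape $\alpha$ by $r=e^{-y}$, where $y\ge0$. The density of the new law with respect to the old one has second moment $(r(2-r))^{-\alpha}$. This is at most $e^{\alpha y^2}$, since $\log(2-e^{-y})\ge y-y^2$. We have rescaled at most $4\min\{K,n\}$ squared entries, each with $y=2\delta$ and $\alpha\le\beta m/2$. By \eqref{e:claim} and the Cauchy--Schwarz inequality, for an absolute constant $C_2$,
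\[
\P\big(\|B\|\le(1-\eps)\sigma\big)\ge\tfrac14\exp\big(-8\beta m\delta^2\min\{K,n\}\big)\ge\tfrac14\exp\big(-C_2\beta\min\{h^3\sqrt n,\ h^2n\}\big).
\]
If $\eps\sqrt m\le n^{-1/6}$, the last minimum is at most $8$. Otherwise $h\le2\eps\sqrt m$, and it is at most $8\min\{\eps^3m^{3/2}n^{1/2},\eps^2mn\}$. Since $(1-\eps)^2\le1-\eps$, the theorem follows.
\end{proof}

\end{document}
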